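\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Riemann surfaces in quotients of $\C^2$]
{The embedding problem for Riemann surfaces in quotients of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset\C^2$ be a discrete subgroup. If its rank is at least three, then only countably many once punctured tori admit an injective holomorphic map into $\C^2/\Lambda$, and we determine which. If its rank is at most three, then $\C^2/\Lambda$ contains the same compact bordered Riemann surfaces as $\C^2$.
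\end{abstract}
\maketitle

\section{Introduction}

Borell, Kutzschebauch and Wold \cite{BKW} embedded the disk properly in $\C^2$ away from any given curve, and noted that this cannot always be done with $\C$ in place of the disk. Behind their paper stands the conjecture that every open Riemann surface embeds in $\C^2$ (see \cite{BN}). It has been verified for several classes of surfaces \cite{CF,Wo,FW,KP}. There is no topological obstruction, either for $\C^2$ \cite{AL} or for $(\C^*)^2$ \cite{Ri}. So the question is whether the complex structure of a surface can force double points.

The same question arises for every Oka manifold, for instance for a connected complex Lie group. Every open Riemann surface can be immersed in such a manifold if its dimension is at least two, and injectively if it is at least three (see \cite[Corollary 2.10]{AF}, and \cite{AW} for proper maps). We show that in dimension two the complex structure does force double points, already for quotient groups of $\C^2$. We do not settle the conjecture for $\C^2$ itself.

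Throughout, $\Lambda$ is a discrete subgroup of $\C^2$ and $G=\C^2/\Lambda$. Thus $G$ is a compact torus if $\Lambda$ has rank four, and it is noncompact otherwise. Riemann surfaces are connected, and $\triangle$ is the unit disk.

\begin{theorem}\label{main}
Suppose that $\Lambda$ has rank at least three. Let $R$ be an elliptic curve and let $p\in R$. There is an injective holomorphic map $R\setminus\{p\}\to G$ if and only if $R$ is isomorphic to a subgroup of $G$, or to the quotient of $G$ by a closed connected complex subgroup. Up to isomorphism there are at most countably many such $R$.
\end{theorem}

No properness or growth condition is imposed on the map. We know of no earlier example of a homogeneous complex surface in which some open Riemann surface fails to embed.

\begin{example}
Let $E=\C/\Z[i]$, and let $G$ be $E\times E$ or $E\times\C^*$. Then we may take $\Lambda\subset\Q(i)^2$, so the elliptic curves allowed by Theorem \ref{main} have their period ratios in $\Q(i)$. The cubic
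$$
M=\{(z,w)\in\C^2: w^2=z^3+1\}
$$
is a once punctured torus with period ratio $e^{2\pi i/3}$. Hence no holomorphic map $M\to G$ is injective. Every relatively compact domain in $M$ does embed in $G$, since it can be scaled into a coordinate ball.
\end{example}

Theorem \ref{main} comes from a result in arbitrary genus.

\begin{theorem}\label{genus}
Let $R$ be a compact Riemann surface of positive genus and let $S\subset R$ be a nonempty finite set. Suppose that $\Lambda$ has rank four, or that $\Lambda$ has rank three and $S$ is one point. If $\phi:R\setminus S\to G$ is holomorphic and injective, then one of the following holds:
\begin{itemize}
\item[(a)] $\phi$ extends holomorphically to $R$;
\item[(b)] there are a linear form $\ell$ on $\C^2$ such that $\ell(\Lambda)$ is a lattice in $\C$, and a nonconstant holomorphic map $y:R\to\C/\ell(\Lambda)$ with $y^{-1}(0)\subset S$.
\end{itemize}
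\end{theorem}

A very general compact torus contains no compact curve and has no elliptic quotient. For such a torus the theorem excludes every finitely punctured compact surface of positive genus.

When $G$ is compact there is also a uniform estimate, valid for every hyperbolic surface. Let $d$ be the largest distance from a point of $\C^2$ to $\Lambda$.

\begin{theorem}\label{bloch}
Suppose that $\Lambda$ has rank four. Let $\phi:M\to G$ be an injective holomorphic map from a Riemann surface with universal covering $\triangle$, and let $\Phi:\triangle\to\C^2$ be a lift of $\phi$. Then there is a linear form $\ell$ of norm one such that
$$
(1-|\zeta|^2)\,|(\ell\circ\Phi)'(\zeta)|\le 128\,d\qquad(\zeta\in\triangle).
$$
Consequently every injective holomorphic map $\C\to G$ is affine.
\end{theorem}

For noncompact $G$ the problem for bordered surfaces turns out to be equivalent to the one in $\C^2$. One direction follows by scaling, as in the example above. The other is the following.

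\begin{theorem}\label{bordered}
Suppose that $\Lambda$ has rank at most three, and that an open Riemann surface $M$ admits an injective holomorphic immersion into $G$. Let $D\subset\subset M$ be a smoothly bounded domain. Then $\overline D$ embeds holomorphically in $\C^2$, and $D$ embeds properly holomorphically in $\C^2$.
\end{theorem}

This gives further cases of the conjecture for $\C^2$.

\begin{example}
Let $R$ be any compact Riemann surface of genus two, and let $M\to R$ be a regular unbranched covering with infinite abelian deck group. The Abel--Jacobi map embeds $R$ in $\C^2/H_1(R,\Z)$. It lifts to an embedding of $M$ in $\C^2/\Lambda$, where $\Lambda\subset H_1(R,\Z)$ is the subgroup that defines the covering. Since $\Lambda$ has infinite index, its rank is at most three. So every smoothly bounded domain $D\subset\subset M$ embeds properly in $\C^2$. For infinite cyclic coverings the rank is three, and the groups $\C^2/\Lambda$ that occur have in general no nonconstant holomorphic functions.
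\end{example}

\section{Obstruction}

In this section $\phi:M\to G$ is an injective holomorphic map. We let $\widetilde M$ be the universal covering of $M$ and we fix a lift $\Phi:\widetilde M\to\C^2$. Each deck transformation $\gamma$ has a \emph{period} $\lambda_\gamma\in\Lambda$, defined by $\Phi\circ\gamma=\Phi+\lambda_\gamma$.

The plan is to find an entire graph on which the translates of $\Phi(\widetilde M)$ accumulate. By injectivity this graph can cross neither its own translates nor $\Phi(\widetilde M)$, and then Picard's theorems apply. The idea of rescaling a curve in a torus to a line and applying Hurwitz's theorem to the limit is due to Green \cite{Gr}, who used it for curves that omit a divisor.

We use four classical results.

\medskip

\noindent(A) (Ahlfors) \emph{Let $f$ be holomorphic on a punctured disk, with an essential singularity at the center. Given five disks in $\C$ with disjoint closures, $f$ maps some domain biholomorphically onto one of them.} This is the five islands theorem for normal families \cite{Be}, applied to the family $f(\zeta/n)$, which is not normal.

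\medskip

\noindent(B) (Brody \cite{Br}, Zalcman \cite{Za}) \emph{Let $g_j$ be a holomorphic map from the disk $|\zeta-a_j|<2r_j$ to $\C^n$, and suppose that $r_j\|g_j'(a_j)\|\to\infty$. Then there are $b_j$ with $|b_j-a_j|<r_j$ and $0<\epsilon_j\le1/\|g_j'(a_j)\|$ such that a subsequence of $g_j(b_j+\epsilon_j\zeta)-g_j(b_j)$ converges locally uniformly on $\C$ to $\zeta v$ for a unit vector $v$.} Indeed, let $b_j$ maximize $(r_j-|\zeta-a_j|)\|g_j'(\zeta)\|$, put $\epsilon_j=1/\|g_j'(b_j)\|$, and apply Liouville's theorem to the derivative of the limit.

\medskip

\noindent(C) (Picard) \emph{A holomorphic map from a punctured disk to an elliptic curve extends holomorphically over the puncture if it omits a point.}

\medskip

\noindent(D) (Behnke--Stein, see \cite[\S28]{Fo}) \emph{If $M$ is open and $c$ is a homomorphism from its deck group to $\C$, there is a holomorphic function $u$ on $\widetilde M$ with $u\circ\gamma=u+c(\gamma)$ for all $\gamma$.}

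\medskip

The first lemma expresses injectivity in a form that passes to limits.

\begin{lemma}\label{isolated}
Let $\sigma,\tau$ be holomorphic maps from plane domains to $\widetilde M$ and let $\lambda\in\Lambda$. Then the map
$$
H(s,t)=\Phi(\sigma(s))-\Phi(\tau(t))-\lambda
$$
has no isolated zero. Neither has a locally uniform limit of such maps.
\end{lemma}

\begin{proof}
Suppose that $H(s_0,t_0)=0$. Since $\phi$ is injective, $\sigma(s_0)=\gamma(\tau(t_0))$ for a deck transformation $\gamma$, and then $\lambda=\lambda_\gamma$. So $H$ vanishes wherever $\sigma(s)=\gamma(\tau(t))$. Near $(s_0,t_0)$ this is one holomorphic equation in two variables, and it has no isolated solution.

Suppose that maps $H_j$ of this form converge to a map with an isolated zero. Take a small closed ball about this zero that contains no other. The local degree at an isolated zero of a holomorphic map is positive. Hence for large $j$ the map $H_j$ has a zero in the ball and none on its boundary. Its zeros in the ball form a compact analytic set, so they are isolated. This contradicts the first part.
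\end{proof}

\begin{definition}
A \emph{graph} is a set $\Gamma=\{z=\psi(w)\}$, where $(z,w)$ are some linear coordinates on $\C^2$ and $\psi$ is an entire function. We put
$$
\Lambda_\Gamma=\{\lambda\in\Lambda:\Gamma+\lambda=\Gamma\}.
$$
We call $\Gamma$ a \emph{limit graph} of $\phi$ if there are holomorphic maps $\sigma_j$ from disks in $\C$ to $\widetilde M$ and vectors $\lambda_j\in\Lambda$ such that
\begin{itemize}
\item[(1)] every compact set in $\C$ lies in the domain of $\sigma_j$ for large $j$,
\item[(2)] $\Phi(\sigma_j(\zeta))+\lambda_j\to\Psi(\zeta):=(\psi(\zeta),\zeta)$ locally uniformly on $\C$.
\end{itemize}
\end{definition}

For any graph $\Gamma$ and any $\lambda\in\Lambda_\Gamma$ we have $\lambda=\Psi(w(\lambda))-\Psi(0)$. Since $\Lambda$ is discrete, it follows that
\begin{equation}\tag{$*$}
w\ \text{maps $\Lambda_\Gamma$ isomorphically onto a discrete subgroup of $\C$.}
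\end{equation}
In particular $\Lambda_\Gamma$ has rank at most two, and $\Gamma/\Lambda_\Gamma$ is biholomorphic to $\C$, to $\C^*$ or to an elliptic curve.

\begin{lemma}\label{crossing}
Let $\Gamma$ be a limit graph of $\phi$ and let $\lambda\in\Lambda$. Then
\begin{itemize}
\item[(a)] $\Phi(\widetilde M)$ is either contained in $\Gamma+\lambda$ or disjoint from it,
\item[(b)] $\Gamma$ is either equal to $\Gamma+\lambda$ or disjoint from it.
\end{itemize}
\end{lemma}

\begin{proof}
The translate $\Gamma+\lambda$ is the zero set of
$$
F(z,w)=z-z(\lambda)-\psi(w-w(\lambda)).
$$
Let $\sigma$ be a local parametrization of $\widetilde M$. An isolated zero of $F\circ\Phi\circ\sigma$ gives an isolated zero of $\Phi(\sigma(s))-\Psi(t)-\lambda$. An isolated zero of $F\circ\Psi$ gives an isolated zero of $\Psi(s)-\Psi(t)-\lambda$. Both maps are limits of the kind considered in Lemma \ref{isolated}. So each of the functions $F\circ\Phi$ and $F\circ\Psi$ vanishes either identically or nowhere.
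\end{proof}

\begin{lemma}\label{pencil}
Suppose that $\Lambda$ has rank at least three and that $\Gamma=\{z=\psi(w)\}$ is a limit graph of $\phi$. Then there are a nowhere vanishing entire function $A$ and a linear form $\ell$ such that the function
$$
Y(z,w)=\frac{z-\psi(w)}{A(w)}
$$
satisfies $Y(x+\lambda)=Y(x)+\ell(\lambda)$ for all $x\in\C^2$ and $\lambda\in\Lambda$. In particular $\Gamma+\lambda=\{Y=\ell(\lambda)\}$ and $\ell(\Lambda)\cong\Lambda/\Lambda_\Gamma$.
\end{lemma}

\begin{proof}
By $(*)$ there is a $\mu\in\Lambda\setminus\Lambda_\Gamma$. Write $\Gamma+\mu=\{z=\psi(w)+A(w)\}$. By Lemma \ref{crossing}(b) any two translates of $\Gamma$ under $\Lambda$ are equal or disjoint, so $A$ has no zeros. Every translate has the form $\{z=\psi(w)+c(w)A(w)\}$ with $c$ entire. Either $c\equiv0$, or $c\equiv1$, or $c$ omits both $0$ and $1$. By Picard's theorem $c$ is constant in each case. Thus all the translates are level sets of $Y$.

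Fix $\lambda\in\Lambda$. Since $Y$ is affine in $z$, we have
$$
Y(x+\lambda)=\alpha_\lambda(w)\,Y(x)+\beta_\lambda(w),\qquad x=(z,w),
$$
with $\alpha_\lambda,\beta_\lambda$ entire. The left side is constant on $\Gamma=\{Y=0\}$ and on $\Gamma+\mu=\{Y=1\}$. Hence $\alpha_\lambda$ and $\beta_\lambda$ are constants, and the maps $y\mapsto\alpha_\lambda y+\beta_\lambda$ define an action of $\Lambda$ on $\C$.

If some $\alpha_\lambda\ne1$, the corresponding map has a unique fixed point $y_0$. As $\Lambda$ is abelian, $y_0$ is fixed by the whole group. Then the graph $\{Y=y_0\}$ is invariant under $\Lambda$, contrary to $(*)$. So $Y(x+\lambda)=Y(x)+\beta_\lambda$ for all $\lambda$.

It remains to extend $\lambda\mapsto\beta_\lambda$ to a linear form. Let $V$ be the real span of $\Lambda$, let $dv$ be the invariant probability measure on the compact group $V/\Lambda$, and put
$$
\ell(x)=\int_{V/\Lambda}\big(Y(x+v)-Y(v)\big)\,dv.
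$$
The integrand is $\Lambda$-periodic in $v$, so this defines an entire function. It satisfies $\ell(\lambda)=\beta_\lambda$ for $\lambda\in\Lambda$ and $\ell(x+v)=\ell(x)+\ell(v)$ for $v\in V$. Hence the partial derivatives of $\ell$ are invariant under $V$. They are constant, because $V$ spans $\C^2$ over $\C$. Since $\ell(0)=0$, the function $\ell$ is linear.
\end{proof}

The next lemma provides the limit graph.

\begin{lemma}\label{existence}
Let $M=R\setminus S$ and $\Lambda$ be as in Theorem \ref{genus}. Suppose that
\begin{itemize}
\item[(i)] $\phi$ does not extend holomorphically to $R$,
\item[(ii)] $\Phi(\widetilde M)$ is not contained in a line.
\end{itemize}
Then $\phi$ has a limit graph $\Gamma$ such that $\Lambda/\Lambda_\Gamma$ has rank at least two.
\end{lemma}

\begin{proof}
Choose $p\in S$ over which $\phi$ does not extend, and a coordinate disk $|u|<1$ centered at $p$ that contains no other point of $S$. Lift the map $u=e^\zeta$ to a map $\sigma:\{\re\zeta<0\}\to\widetilde M$, and put $g=\Phi\circ\sigma$. Then $g'$ is $2\pi i$-periodic and $d\phi=g'\,du/u$.

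Suppose first that $\Lambda$ has rank four. If $g'(\zeta)\to0$ as $\re\zeta\to-\infty$, then $d\phi$ is holomorphic at $p$, and $\phi$ extends over $p$. So there are points $a_j$ with $\re a_j\to-\infty$ and $\|g'(a_j)\|$ bounded away from zero. Apply (B) with $r_j=|\re a_j|/2$. Since $G$ is compact, we may choose $\lambda_j\in\Lambda$ such that a subsequence of $g(b_j)+\lambda_j$ converges. Then $g(b_j+\epsilon_j\zeta)+\lambda_j$ converges to an affine parametrization of a line. After a linear change of coordinates and a translation of $\zeta$, this exhibits the line as a limit graph. By $(*)$ the group $\Lambda/\Lambda_\Gamma$ has rank at least two.

Suppose now that $\Lambda$ has rank three and $S=\{p\}$. Choose linear coordinates in which the real span of $\Lambda$ is $V=\{\re w=0\}$, and put $h=w\circ\Phi$. By (ii) the function $h$ is nonconstant. Its periods are imaginary, so $\re h$ is a nonconstant harmonic function on $M$. A small loop around $p$ is null-homologous in $M$, so $h\circ\sigma$ is a single valued function $f(u)$ on $0<|u|<1$. The singularity of $f$ is not removable, since otherwise $\re h$ would be harmonic on the compact surface $R$.

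For every $j$ the function $f$ has a holomorphic right inverse on some disk of radius $j$ centered on the imaginary axis. If $f$ has a pole, any such disk far enough from the origin will do. If $f$ has an essential singularity, this follows from (A). Lift the right inverse to a map $\sigma_j$ into $\widetilde M$ with $h\circ\sigma_j=\mathrm{id}$. The value of $\Phi\circ\sigma_j$ at the center of the disk lies in $V$. As $V/\Lambda$ is compact, some $\lambda_j\in\Lambda$ moves this value into a fixed compact set. After translating the parameter we obtain
$$
\Phi(\sigma_j(\zeta))+\lambda_j=(\psi_j(\zeta),\zeta),\qquad|\zeta-\nu_j|<j,
$$
where the sequences $\nu_j$ and $\psi_j(\nu_j)$ are bounded.

We claim that the derivatives $\psi_j'$ are uniformly bounded on each compact set for large $j$. If not, then along a subsequence there are bounded $a_j$ with $|\psi_j'(a_j)|\to\infty$. Apply (B) to $\psi_j$ with $r_j=1$. Since $\epsilon_j\to0$, we get
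$$
\big(\psi_j(b_j+\epsilon_j\zeta),\,b_j+\epsilon_j\zeta\big)-\big(\psi_j(b_j),b_j\big)\to(\zeta v,0),\qquad|v|=1.
$$
The points $(\psi_j(b_j),b_j)$ stay at bounded distance from $V$, so a subsequence converges modulo $\Lambda$. Hence some line $\{w=a\}$ is a limit graph, with the roles of the coordinates exchanged. By Lemma \ref{crossing}(a) the nonconstant function $h$ omits the set $a+w(\Lambda)$, which is unbounded. But a function with a pole or an essential singularity cannot omit an unbounded set. This proves the claim.

A subsequence of $\psi_j$ therefore converges to an entire function $\psi$, and $\Gamma=\{z=\psi(w)\}$ is a limit graph. By $(*)$ the group $\Lambda_\Gamma$ is isomorphic to a discrete subgroup of $i\R$. So its rank is at most one, and $\Lambda/\Lambda_\Gamma$ has rank at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Put $M=R\setminus S$ and assume that (a) fails.

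We first show that $\Phi(\widetilde M)$ is not contained in any graph $\Gamma$. If it were, then $\Gamma$ and $\Gamma+\lambda_\gamma$ would both contain $\Phi(\widetilde M)$, and so they would be equal. Thus all periods would lie in $\Lambda_\Gamma$, and $\phi$ would factor through an injective holomorphic map $M\to\Gamma/\Lambda_\Gamma$. Since $M$ has positive genus, $\Gamma/\Lambda_\Gamma$ would be an elliptic curve. By injectivity the map omits a point near each puncture, so by (C) it would extend to $R$. Then $\phi$ would extend too, contrary to our assumption.

We may therefore take a limit graph $\Gamma$ as in Lemma \ref{existence}, and then $Y$ and $\ell$ as in Lemma \ref{pencil}. Put
$$
y=Y\circ\Phi,\qquad B=\ell(\Lambda).
$$
The group $B$ has rank at least two. The function $y$ is nonconstant, because the level sets of $Y$ are graphs. It satisfies $y\circ\gamma=y+\ell(\lambda_\gamma)$, and by Lemma \ref{crossing}(a) it omits $B$.

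Suppose that $B$ is not discrete. Then $\overline B$ contains a real line through the origin. The set $y(\widetilde M)$ is open and connected and misses $B$, so it lies on one side of this line. Hence $\im(cy)>0$ for some constant $c\ne0$. Since $y(\widetilde M)$ is invariant under all integer multiples of $\ell(\lambda_\gamma)$, the numbers $c\,\ell(\lambda_\gamma)$ are real. So $\im(cy)$ is a positive harmonic function on $R\setminus S$. It extends to a superharmonic function on $R$ and is therefore constant, a contradiction.

Thus $B$ is a lattice, and $y$ induces a nonconstant holomorphic map $M\to(\C/B)\setminus\{0\}$. By (C) this map extends to $R$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi:R\setminus\{p\}\to G$ be holomorphic and injective, and apply Theorem \ref{genus}. In case (a) the extension lifts to a map $\C\to\C^2$ with doubly periodic derivative, so it is a translate of a homomorphism. Being injective outside one point, it is injective, and $R$ is isomorphic to a subgroup of $G$. In case (b) the map $y$ is an unbranched covering between elliptic curves. Its fiber over $0$ is one point, so it is an isomorphism. Its target $\C/\ell(\Lambda)$ is the quotient of $G$ by the image of $\ker\ell$, which is a closed connected subgroup.

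For the converse, the case of a subgroup is clear. Suppose that $R=\C/\ell(\Lambda)$, and put $M=R\setminus\{p\}$. Lift the inclusion $M\subset R$ to a function $y$ on $\widetilde M$, with $y\circ\gamma=y+b_\gamma$ and $b_\gamma\in\ell(\Lambda)$. Choose a homomorphism $s:\ell(\Lambda)\to\Lambda$ with $\ell\circ s=\mathrm{id}$, and a linear form $m$ independent of $\ell$. By (D) there is a holomorphic function $u$ on $\widetilde M$ with $u\circ\gamma=u+m(s(b_\gamma))$. In the coordinates $(\ell,m)$ the map $(y,u)$ has the periods $s(b_\gamma)\in\Lambda$. So it induces a holomorphic section of $G\to R$ over $M$, and a section is injective.

Finally, an elliptic subgroup of $G$ is the image of a complex line spanned by a vector of $\Lambda$. If $\ell(\Lambda)$ is a lattice, then $\ker\ell$ is also such a line, since $\Lambda$ has rank greater than two. There are only countably many of these lines.
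\end{proof}

\begin{proof}[Proof of Theorem \ref{bloch}]
It suffices to prove the estimate for $\Phi_\rho(\zeta)=\Phi(\rho\zeta)$, $0<\rho<1$, with a form $\ell$ that depends on $\rho$. We can then let $\rho\to1$ along a sequence for which the forms converge. Put
$$
r_1=\max_{\zeta\in\triangle}\,(1-|\zeta|^2)\|\Phi_\rho'(\zeta)\|.
$$
Precomposing $\Phi_\rho$ with an automorphism of $\triangle$, we get a map $P$ with $\|P'(0)\|=r_1$. Choose unitary coordinates with $P'(0)=(r_1,0)$, let $\ell$ be the second coordinate, and put
$$
r_2=\max_{\zeta\in\triangle}\,(1-|\zeta|^2)|(\ell\circ\Phi_\rho)'(\zeta)|\le r_1.
$$
Assume that $r_2>128\,d$. Precomposing $\Phi_\rho$ with another automorphism, we get a map $Q$ with $Q'(0)=(\beta r_1,r_2)$, where $|\beta|\le1$.

Each of the four functions
$$
\frac{P_k-P_k(0)}{r_k},\qquad\frac{Q_k-Q_k(0)}{r_k}\qquad(k=1,2)
$$
is a function $g$ with $g(0)=0$ and $(1-|\zeta|^2)|g'(\zeta)|\le1$. The Cauchy estimates on $|\zeta|=\frac12$ give
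$$
|g'(\zeta)-g'(0)|\le\frac43\cdot\frac{2|\zeta|}{1-2|\zeta|}\le\frac18\qquad\text{for }|\zeta|\le\frac1{32}.
$$
Let $U$ be the closed bidisk of radius $\frac1{32}$, and define $H:U\to\C^2$ by
$$
H_k(s,t)=\frac{P_k(s)-P_k(0)}{r_k}-\frac{Q_k(t)-Q_k(0)}{r_k}.
$$
Then $H=L+N$, where $L(s,t)=(s-\beta t,-t)$ and $N(0)=0$. In the maximum norm, $\|L^{-1}\|\le2$ and $N$ is $\frac14$-Lipschitz. If $\|c\|_\infty<\frac1{128}$, the map $x\mapsto L^{-1}(c-N(x))$ is therefore a contraction of $U$ into its interior. So the equation $H=c$ has exactly one solution in $U$, and this is an interior point.

Choose $\lambda\in\Lambda$ within distance $d$ of $P(0)-Q(0)$, and put
$$
c_k=\frac{\lambda_k-P_k(0)+Q_k(0)}{r_k}.
$$
Then $\|c\|_\infty\le d/r_2<\frac1{128}$. Hence $P(s)-Q(t)-\lambda$ has an isolated zero, contrary to Lemma \ref{isolated}. This proves that $r_2\le128\,d$.

Now let $\phi:\C\to G$ be injective and holomorphic, with lift $\Phi:\C\to\C^2$. Applying the estimate on the disks $|\zeta|<n$, we get forms $\ell_n$ of norm one with
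$$
|(\ell_n\circ\Phi)'(\zeta)|\le\frac{128\,dn}{n^2-|\zeta|^2}.
$$
If $\ell$ is a limit point of the $\ell_n$, then $\ell\circ\Phi$ is constant. So $\Phi$ is an injective holomorphic map from $\C$ into a line, and hence it is affine.
\end{proof}

\section{Construction}

To prove Theorem \ref{bordered} we deform the group $G$ twice, first to a product $E\times\C^*$ with an elliptic curve $E$, and then from $E\times\C$ to $(\C^*)^2$. Both deformations are classical. The second is behind Serre's description of $(\C^*)^2$ as an affine line bundle over an elliptic curve. The following lemma carries the surface along.

\begin{lemma}\label{deform}
Let $M$ be an open Riemann surface, let $\phi:M\to G$ be an injective holomorphic immersion, and let $K\subset M$ be compact. Let $e_1,\dots,e_k$ be a basis of $\Lambda$. If $e_1',\dots,e_k'$ are close enough to $e_1,\dots,e_k$, then they generate a discrete group $\Lambda'$, and there is a holomorphic map $\phi':M\to\C^2/\Lambda'$ which is an injective immersion on $K$.
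\end{lemma}

\begin{proof}
The vectors $e_i$ are linearly independent over $\R$, hence so are the $e_i'$, and $\Lambda'$ is discrete. Let $\Phi$ be a lift of $\phi$ and write its periods as $\lambda_\gamma=\sum n_i(\gamma)e_i$. By (D) there are holomorphic functions $u_i$ on $\widetilde M$ with $u_i\circ\gamma=u_i+n_i(\gamma)$. The map
$$
\Phi+\sum_{i=1}^k u_i\,(e_i'-e_i)
$$
has the periods $\sum n_i(\gamma)e_i'$, so it induces a map $\phi':M\to\C^2/\Lambda'$. It converges to $\Phi$ locally uniformly as $e_i'\to e_i$. Fix a compact set $\widetilde K\subset\widetilde M$ that projects onto $K$. The convergence near $\widetilde K$ shows that $\phi'$ is an immersion on $K$ when the $e_i'$ are close to the $e_i$.

Suppose that injectivity on $K$ fails along a sequence of bases $e_i^j\to e_i$, and call the corresponding lifts $\Phi_j$. Then there are points $p_j,q_j\in\widetilde K$ with distinct projections in $M$, and integers $m_i^j$, such that
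$$
\Phi_j(p_j)-\Phi_j(q_j)=\sum_i m_i^j\,e_i^j.
$$
The left side is bounded, so the integers are bounded. After passing to a subsequence, $m_i^j=m_i$ is independent of $j$, $p_j\to p$ and $q_j\to q$. Then $\Phi(p)-\Phi(q)=\sum m_ie_i$. Since $\phi$ is injective, $p=\gamma(q)$ for a deck transformation $\gamma$, and $m_i=n_i(\gamma)$. It follows that $\Phi_j(p_j)=\Phi_j(\gamma(q_j))$. The points $p_j$ and $\gamma(q_j)$ are distinct and both converge to $p$. This forces $d\Phi(p)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bordered}]
In each application of Lemma \ref{deform} we take for $K$ a compact neighborhood of $\overline D$, and afterwards we replace $M$ by a connected open neighborhood of $\overline D$ in $K$.

Suppose that $\Lambda$ has rank three. Choose coordinates in which its real span is $\{\re w=0\}$. By the lemma we may perturb a basis so that $w(e_1),w(e_2),w(e_3)\in i\Q$. Then $w(\Lambda)$ is infinite cyclic. Hence $\Lambda=\Lambda_0\oplus\Z e$, where $w(e)\ne0$ and $\Lambda_0$ is a lattice in the line $\{w=0\}$. Let $E$ be the quotient of this line by $\Lambda_0$. The splitting $\C^2=\{w=0\}\oplus\C e$ gives
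$$
G\cong E\times\C^*\subset E\times\C,
$$
and $E\times\C$ is the quotient of $\C^2$ by a discrete group of rank two. So we may assume that $\Lambda$ has rank at most two.

If the rank is two, the lemma lets us perturb a basis so that it is linearly independent over $\C$. Then $G\cong(\C^*)^2$. If the rank is smaller, $G$ is $\C^*\times\C$ or $\C^2$. In each case $G$ is a domain in $\C^2$, so $\overline D$ embeds holomorphically in $\C^2$.

Forstneri\v c and Wold \cite[Corollary 1.2]{FW} proved that a $\mathcal C^1$ embedding of a smoothly bounded compact bordered Riemann surface in $\C^2$, holomorphic in the interior, can be approximated on compact subsets of the interior by proper holomorphic embeddings of the interior. This gives the proper embedding of $D$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{bloch} also gives an obstruction for bordered surfaces, once the homotopy class is prescribed. Let $G$ be compact, and let $M$ be the interior of a compact bordered Riemann surface with first Betti number at least two. Choose loops $\gamma_1,\gamma_2$ that are part of a basis of $H_1(M,\Z)$, and vectors $\mu_1,\mu_2\in\Lambda$ that are linearly independent over $\C$. For each integer $n$ there is a homotopy class of maps $M\to G$ with periods $n\mu_1,n\mu_2$ along these loops, and it contains holomorphic immersions \cite{AF}. If it contains an injective holomorphic map, then integrating the estimate gives
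$$
|n|\,|\ell(\mu_k)|\le128\,d\cdot\operatorname{length}(\gamma_k)\qquad(k=1,2),
$$
where length is measured in the metric induced by $|d\zeta|/(1-|\zeta|^2)$. The quantity $|\ell(\mu_1)|+|\ell(\mu_2)|$ has a positive lower bound on the forms of norm one. So for large $|n|$ the class contains no injective holomorphic map.

These obstructions belong to dimension two. In a quotient group of $\C^n$ with $n\ge3$, every homotopy class of maps from an open Riemann surface contains an injective holomorphic immersion \cite{AF}.

If $G$ is $\C^2$, $\C^*\times\C$ or $(\C^*)^2$, a properly embedded curve has no limit graph other than its own components upstairs, and our method gives nothing. The same difficulty is what keeps it from reaching the conjecture in \cite{BN}. The remaining groups are the products $E\times\C$. We expect Theorem \ref{main} to hold for them too, but we have not proved this.

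\end{document}
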